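\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\proof}{\par\medskip\noindent{\bf Proof\ }}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}

\begin{document}
\title{\bf The spatial Euler problem is steep\thanks{{\bf MSC numbers:} 37J35, 37J40, 70H08, 70F15, 14D05. {\bf Keywords:} two fixed center problem, steepness, Nekhoroshev stability, monodromy, Ax--Schanuel.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
In the planar problem of two fixed centers the rotation number is monotone at fixed energy, which is a convexity property of the Hamiltonian in action variables. In space, convexity fails. We prove that, for all positive masses, the spatial problem is nevertheless steep in the sense of Nekhoroshev at every regular Liouville torus, with indices bounded by an absolute constant. The proof uses the monodromy of the complexified actions, an argument of Ax--Schanuel type, and expansions at infinity. As an application, under any small analytic perturbation the three first integrals are stable for exponentially long times on compact families of regular tori, and the {\sc kam} theorem applies on every negative energy level.
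\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{1.1 The Euler problem in space}
A particle in $\R^3$, attracted by two masses $M\ge m>0$ held at $-{\bf v}_0$ and ${\bf v}_0=v_0{\bf i}$, with $v_0>0$, moves according to the Hamiltonian
\begin{equation}\label{J}
J=\frac{\|{\bf y}\|^2}{2}-\frac{M}{\|{\bf x}+{\bf v}_0\|}-\frac{m}{\|{\bf x}-{\bf v}_0\|}\,.
\end{equation}
Jacobi integrated it by means of the coordinates
\[
\alpha=\frac{\|{\bf x}+{\bf v}_0\|+\|{\bf x}-{\bf v}_0\|}{2v_0}\,,\qquad
\beta=\frac{\|{\bf x}+{\bf v}_0\|-\|{\bf x}-{\bf v}_0\|}{2v_0}
\]
and the angle about the ${\bf i}$ axis. Let $A$, $B$, $\Theta$ be the conjugate momenta. Besides $J$ and $\Theta$ there is a third first integral, the {\it Euler integral} $F$, which is analytic away from the centers. On a common level set of $J$, $F$, $\Theta$ the variables separate:
\begin{equation}\label{sep}
(\alpha^2-1)^2A^2=P_{b_+}(\alpha)\,,\qquad (1-\beta^2)^2B^2=P_{b_-}(\beta)\,,
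\end{equation}
where
\begin{equation}\label{P}
P_b(x):=(x^2-1)\big(-k(x^2-1)+2bx-F\big)-\Theta^2\,,\quad k:=-2v_0^2J\,,\quad b_\pm:=v_0(M\pm m)\,.
\end{equation}
See \cite{WDR,P22} for details.

By a {\it regular torus} we mean a compact connected component of a level set of $(J,F,\Theta)$, in the phase space $\{{\bf x}\ne\pm{\bf v}_0\}$, on which $dJ$, $dF$, $d\Theta$ are independent. Regular tori fill an open subset of full measure of $\{J<0\}$. Near each of them there are analytic action--angle coordinates, in which $J$ becomes a function $h(I)$ of three actions. We write $\omega:=\nabla h$ for the frequency vector.

\paragraph{1.2 Problem and result}
For the planar problem, Dullin and Montgomery \cite{DM} conjectured, and Pinzari \cite{P22} proved, that the two periods and their ratio are monotone in $F$ on each family of tori of given energy. Monotonicity of the ratio means that the level curves of $h$ are convex or concave arcs. The paper \cite{P22} leaves the spatial problem aside, and suggests that its result should lead to Nekhoroshev's theory and to the study of perturbations of \eqref{J}.

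These two questions belong together. With two degrees of freedom, invariant tori separate the energy levels, and {\sc kam} theory confines all motions. It is in space that the actions may drift, and that Nekhoroshev's theory is needed. But convexity does not survive in space: for all masses, there are tori at which the level surface of $h$ is a saddle (Remark~\ref{saddle}). One must therefore ask for steepness, the general hypothesis of \cite{Nek}.

We say that $h$ is {\it steep near $I_0\in\R^3$, with indices $(s_1,s_2)$}, if $\omega(I_0)\ne0$ and there are $C,r>0$ with the following property. For all $I$ near $I_0$, all $j\in\{1,2\}$ and every $j$--dimensional subspace $\Lambda$ orthogonal to $\omega(I)$,
\begin{equation}\label{steep}
\max_{0\le\eta\le\xi}\ \min_{w\in\Lambda,\ \|w\|=\eta}\|\pi_\Lambda\omega(I+w)\|\ge C\xi^{s_j}\qquad\forall\ 0<\xi\le r\,,
\end{equation}
where $\pi_\Lambda$ is the orthogonal projection. We say that $h$ is {\it isoenergetically non--degenerate} at $I_0$ if its Hessian is non--degenerate on $\omega(I_0)^\perp$. Our main result is the following.

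\begin{theorem}\label{main}
There is an absolute constant $\nu\in{\mathbb N}$ such that, for all $M\ge m>0$ and $v_0>0$:
\begin{itemize}
\item[\rm(i)] $h$ is steep near every regular torus, with indices $(\nu,\nu)$;
\item[\rm(ii)] on each energy level, at most $\nu$ regular tori with $\Theta>0$ have their frequency vectors, taken in Jacobi's actions \eqref{actions}, proportional to a given vector;
\item[\rm(iii)] among the regular tori of each energy level there is a nowhere dense analytic subset, of {\rm exceptional} tori, outside which $h$ is isoenergetically non--degenerate and steep with indices $(2,1)$.
\end{itemize}
\end{theorem}

No regular torus is left out of (i), and no parameter is assumed small or generic. The hypothesis $m>0$ is necessary, since in Kepler's problem the level surfaces of $h$ are planes. Statement (ii) is a spatial counterpart of the injectivity of the planar rotation number. We do not compute $\nu$. Nor do we treat the singular level sets, or the level sets with $\Theta=0$ that contain collisions. The proof applies as well to Vinti's model of an oblate planet (Remark~\ref{vinti}).

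Steepness is a generic property, but it is hard to verify on a given system. In the non--convex problems of celestial mechanics it has been checked by computing finitely many derivatives, near an equilibrium or in a limiting regime, and sometimes numerically \cite{BFG,P13,DCE}; see \cite{Bar} for the available criteria. Such tests say nothing at the points where the computed jets degenerate. The closest global results we know concern either two actions, as for central forces \cite{BFS}, or {\sc kam} non--degeneracy, as for Liouville billiards \cite{PT}. Exponential stability of the Euler integral was studied in \cite{P18}, in the planar three--body problem with very different masses. To our knowledge, neither steepness nor non--degeneracy on each energy level was known for the spatial Euler problem.

\paragraph{1.3 An application}
Theorem~\ref{main} allows one to use \eqref{J} as an unperturbed system in the whole regular region.

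\begin{theorem}\label{appl}
Let ${\mathbb K}$ be a compact union of regular tori, and let $W$ be real--analytic on a neighbourhood of ${\mathbb K}$. There are $\varepsilon_0,c,C>0$ such that, for $0<\varepsilon<\varepsilon_0$, every motion of $J+\varepsilon W$ starting in ${\mathbb K}$ satisfies
\[
|J(t)-J(0)|+|F(t)-F(0)|+|\Theta(t)-\Theta(0)|\le C\varepsilon^{a'}\qquad\mbox{for}\quad |t|\le\exp(c\,\varepsilon^{-a})\,,
\]
with $a=1/(6\nu)$ and $a'=1/(6\nu^2)$. If ${\mathbb K}$ contains no exceptional torus, one can take $a=a'=1/12$.

Moreover, for every $J_0<0$, the points of ${\mathbb K}\cap\{J+\varepsilon W=J_0\}$ that do not lie on a quasi--periodic invariant Lagrangian torus form a set whose Liouville measure tends to $0$ with $\varepsilon$.
\end{theorem}

For instance, $\varepsilon W$ may describe a weak uniform field in an arbitrary direction, or a slow uniform rotation of the pair of centers, seen in the rotating frame. The exponents depend neither on the masses nor on ${\mathbb K}$. The constants do, so the limit $m\to0$ is not covered.

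\proof {\bf of Theorem~\ref{appl}.} We use Nekhoroshev's theorem in the form of \cite[Theorem 1]{GCB}. In three degrees of freedom it states the following. If $h$ is steep with indices $(s_1,s_2)$ and the Hamiltonian is analytic, then the motions that start at a distance from the boundary of the domain have their actions confined within $O(\varepsilon^{1/(6s_1s_2)})$ for $|t|\le\exp(c\,\varepsilon^{-1/(6s_1)})$. Cover ${\mathbb K}$ by finitely many relatively compact parts of action--angle charts in which (i), or (iii), holds. As $J,F,\Theta$ are analytic functions of the actions, the first assertion follows.

By (iii), the exceptional tori in ${\mathbb K}\cap\{J=J_0\}$ have neighbourhoods of arbitrarily small measure in that level. On the remaining compact set $h$ is isoenergetically non--degenerate. There, Arnold's isoenergetic {\sc kam} theorem \cite[\S 6.3]{AKN} provides invariant tori filling the perturbed level up to a set whose measure tends to $0$. $\square$

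\paragraph{1.4 On the proof of Theorem~\ref{main}}
Following Ilyashenko \cite{Il} and Niederman \cite{Nie}, we deduce steepness from the absence of certain curves. With three actions, one has to show that the complexified level surface of $h$ contains no segment of a line, and no curve along which its tangent plane is constant.

At fixed energy the actions are complete elliptic integrals depending on $(F,\Theta)\in\C^2$ (Section~\ref{classical}). A curve of either kind gives two linear relations between these integrals and their derivatives along a curve $\gamma\subset\C^2$, which is a priori only analytic. In Section~\ref{transc} we show that $\gamma$ must be algebraic. We use the differential approach to the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, together with a complex form of the monodromy found by Waalkens, Dullin and Richter \cite{WDR}. Theorems of Ax--Schanuel type have been used before to obtain generic non--degeneracy, for Betti maps \cite{ACZ}.

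An algebraic curve can be followed to infinity, where the integrals can be expanded and the relations are seen to fail (Section~\ref{alg}). Here we exploit a fact which is also the starting point of \cite{P22}: the two separated equations \eqref{sep} differ only in the value of $b$. Section~\ref{quant} turns the absence of these curves into the uniform estimates of Theorem~\ref{main}.

\section{Classical formulae for the actions}\label{classical}

On the curve $y^2=P_b(x)$ consider the form
\[
\lambda_b:=\frac{y\,dx}{x^2-1}\,.
\]

\begin{proposition}\label{class}
On a regular torus $k>0$, and $\alpha$, $\beta$ range over intervals whose end--points are consecutive simple roots of $P_{b_+}$, $P_{b_-}$ respectively. Let $\Gamma_\pm$ be the boundaries of thin rectangles around these intervals. With suitable signs of $y$, the functions
\begin{equation}\label{actions}
I_\pm:=\frac1{2\pi}\oint_{\Gamma_\pm}\lambda_{b_\pm}\,,\qquad \Theta
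\end{equation}
are action coordinates near the torus. Moreover, $\partial_FI_\pm\ne0$.
\end{proposition}

\proof If $k\le0$, then $P_{b_+}(x)/(x^2-1)$ increases for $x>1$, and $\alpha$ is unbounded. So $k>0$. If $\Theta\ne0$, the torus avoids the axis and is the product of two smooth ovals \eqref{sep} and a circle. Then \eqref{actions} is Jacobi's definition of the actions.

Let $\Theta=0$. The function $P_{b_-}(x)/(1-x^2)$ is convex, so the range of $\beta$ contains $1$ or $-1$. Since the torus avoids the centers, $\alpha$ stays larger than $1$. Thus $-k(x^2-1)+2b_+x-F$ has two distinct roots larger than $1$, whence $b_+>k$ and $F>2b_+$. It follows that, on $[-1,1]$,
\[
F-2b_-x-k(1-x^2)>b_+(1-|x|)^2\ge0\,.
\]
So $\beta$ ranges over $[-1,1]$, and $\pm1$ are simple roots. On the nearby tori with $\Theta>0$, the integral $I_-$ equals Jacobi's action plus $\Theta$, the difference coming from the residues at $x=\pm1$. By analyticity, \eqref{actions} are action coordinates in a full neighbourhood.

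Finally, $|\partial_FI_\pm|$ is the integral of $1/(2\pi\sqrt{P_{b_\pm}})$ over the interval. $\square$

\medskip
Now fix $k\in\C\setminus\{0\}$ and $b\in\C$, and let $(F,\Theta)$ vary in $\C^2$. Let $\Delta_b\subset\C^2$ be the algebraic curve on which $P_b$ has a multiple root. Outside $\Delta_b$, the equation $y^2=P_b(x)$ defines a compact curve $E_b$ of genus one. Let $\cS_b$ be the local system, on $\C^2\setminus\Delta_b$, of the functions
\[
N=\oint_\delta\lambda_b+c_0\Theta+c_1\,,\qquad c_0,c_1\in\C\,,
\]
where $\delta$ is a complex linear combination of closed contours on $E_b$ avoiding $x=\pm1,\infty$. We shall use the following standard facts.

\begin{itemize}
\item[(a)] The residues of $\lambda_b$ are $\pm i\Theta/2$ over $x=\pm1$ and $\pm b/\sqrt{-k}$ over $x=\infty$. So, up to an affine function of $\Theta$, $N$ depends only on the class $\delta\in H_1(E_b,\C)$, which we call the {\it class} of $N$.

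\item[(b)] The modulus of $E_b$ is not constant in $F$, since $E_b$ degenerates to a nodal curve as $F\to\infty$ (see \eqref{lI}). Hence $\partial_FN=-\frac12\oint_\delta dx/y$ vanishes identically only if $\delta=0$, and $\cS_b$ has rank four. Also, as for every algebraic family of elliptic curves with non--constant modulus, the monodromy group on $H_1(E_b,{\mathbb Z})$ has finite index in $SL_2({\mathbb Z})$.

\item[(c)] The forms $\partial_F\lambda_b=-dx/(2y)$ and $\partial_\Theta^2\lambda_b=(k(x^2-1)-2bx+F)\,dx/y^3$, and their derivatives in $F,\Theta$, have no residues. By (b), up to exact forms they are combinations of $\partial_F\lambda_b$ and $\partial_F^2\lambda_b$, with coefficients rational in $F,\Theta$. Hence, on a Zariski open subset of $\C^2$, the vectors $(N,\partial_\Theta N,\partial_FN,\partial_F^2N)$ with $N\in\cS_b$ are exactly the solutions of an integrable linear system with rational coefficients.

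\item[(d)] (Picard--Lefschetz.) Let a quartic depend holomorphically on $t$, with simple roots for $t\ne0$. Suppose that at $t=0$ it has degree four, one or two double roots, and no triple root. Then a turn around $t=0$ acts on homology by $\delta\mapsto\delta+n\langle\delta,\delta_0\rangle\delta_0$, with $n\ge1$. Here $\delta_0\ne0$ is the class of a lifted small circle around a double root. If there are two double roots, the two circles give the same class up to sign.

\item[(e)] $P_b$ has a triple root for only finitely many $(F,\Theta)$. Indeed, such a root annihilates $P_b'-xP_b''=8kx^3-6bx^2-2b$, and it determines $F$ and $\Theta^2$.
\end{itemize}

The core of the paper is the next statement, in which the parameters may be complex. We assume that
\begin{equation}\label{H}
k\,b_+\,(k+b_+)\,(b_+^2-b_-^2)\,(k^2+2kb_++b_-^2)\ne0\,.
\end{equation}
This holds on the regular tori of \eqref{J}, where $k>0$ and $b_+>b_-\ge0$.

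\begin{proposition}\label{core}
Assume \eqref{H}. For $(F,\Theta)$ in a small ball of $\C^2$, let $N_\pm=\oint_{\Gamma_\pm}\lambda_{b_\pm}$. Here $\Gamma_\pm$ is a simple closed curve which avoids $1$, $-1$ and the roots of $P_{b_\pm}$, and encloses exactly two of these roots. Suppose that $\partial_FN_\pm\ne0$ in the ball. Then the ball contains no germ of holomorphic curve $\gamma$ along which one of the following holds:
\begin{itemize}
\item[\rm(A)] $\Theta$ is not constant, and $N_+$ and $N_-$ are both affine functions of $\Theta$;
\item[\rm(B)] $R=\partial_FR=0$, where $R=c_+N_++c_-N_-+c_0\Theta+c_1$, with constant coefficients and $c_+c_-\ne0$.
\end{itemize}
\end{proposition}

The proof occupies Sections~\ref{transc} and~\ref{alg}. We first record the consequence that we need. If $I_0$ is the action of a regular torus and $\Lambda\subset\R^3$ is a line or a plane orthogonal to $\omega(I_0)$, consider the germ of holomorphic map
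\begin{equation}\label{cF}
\cF:\ \Lambda\otimes\C\to\Lambda\otimes\C\,,\qquad \cF(w):=\pi_\Lambda\omega(I_0+w)\,.
\end{equation}

\begin{corollary}\label{iso}
Near $I_0$, the complex surface $\Sigma=\{h=h(I_0)\}$ contains no segment of a line, and its Gauss map has discrete fibers. In particular, $0$ is an isolated zero of every map \eqref{cF}.
\end{corollary}

\proof The surface $\Sigma$ is parametrized by $(F,\Theta)\mapsto(I_+,I_-,\Theta)$, and $N_\pm=2\pi I_\pm$ satisfy the hypotheses of Proposition~\ref{core}. A segment on which $\Theta$ is not constant gives (A).

On a segment on which $\Theta$ is constant, a non--trivial combination of $N_+$ and $N_-$ is constant, and so its $F$--derivative vanishes. Along a curve with constant normal direction $(c_+,c_-,c_0)$, the differential of $c_+I_++c_-I_-+c_0\Theta$ vanishes. In both cases we get (B), because $\partial_FN_\pm\ne0$ forces $c_+c_-\ne0$.

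If $0$ were not an isolated zero of $\cF$, the restriction of $h$ to $I_0+\Lambda\otimes\C$ would have a curve of critical points through $I_0$. This curve lies in $\Sigma$. It is a segment if $\dim\Lambda=1$, and it has constant tangent plane to $\Sigma$ if $\dim\Lambda=2$. $\square$

\section{Transcendental part}\label{transc}

In this section we prove

\begin{proposition}\label{algebraic}
A curve $\gamma$ satisfying {\rm(A)} or {\rm(B)} is contained in an algebraic curve of $\C^2$.
\end{proposition}

\subsection{A lemma of Ax--Schanuel type}

Let $U$ be a smooth irreducible complex algebraic variety, and let $d{\bf n}=\Omega\,{\bf n}$ be an integrable linear system of rank $n$, where $\Omega$ is a matrix of regular $1$--forms on $U$. Let ${\bf X}(p)$ be a fundamental matrix on a small ball. Let $\Pi\subset GL_n$ be the monodromy group, acting by ${\bf X}\mapsto{\bf X}g$, and let $\fg$ be the Lie algebra of its Zariski closure. Fix a constant row vector ${\bf l}$, and put $R_{\bf c}(p):={\bf l}\,{\bf X}(p)\,{\bf c}$ for ${\bf c}\in\C^n$.

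The following lemma is proved by the method of \cite[Theorem A]{BCFN}. We give the proof in full.

\begin{lemma}\label{AS}
Let $\gamma$ be a connected holomorphic curve in the ball, Zariski dense in $U$. For all $p\in\gamma$ outside a discrete set, the following holds. If $R_{\bf c}$ vanishes on $\gamma$ and $dR_{\bf c}(p)=0$, then $R_{L{\bf c}}(p)=0$ for every $L\in[\fg,\fg]$.
\end{lemma}

\proof Let $V\subset U\times GL_n$ be the Zariski closure of $\hat\gamma:=\{(p,{\bf X}(p)):p\in\gamma\}$. It is irreducible, it dominates $U$, and every non--empty open piece of $\hat\gamma$ is Zariski dense in it. On $U\times GL_n$, with coordinates $(p,X)$, consider the algebraic $1$--form
\[
\vartheta:=X^{-1}(dX-\Omega X)\,.
\]
Over the ball, writing $X={\bf X}(p)g$, we have $\vartheta=g^{-1}dg$.

Let $V^0$ be a smooth Zariski open dense subset of $V$ on which $V\to U$ is a submersion and $\vartheta|_{TV}$ has constant rank. It contains $\hat\gamma$, up to a discrete set. The subspaces $\fh_q:=\vartheta(T_qV)\subset{\mathfrak{gl}}_n$ define an algebraic map from $V^0$ to a Grassmannian.

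Fix $q_0=(p,{\bf X}(p))\in\hat\gamma\cap V^0$. By the constant rank theorem, near $q_0$ the map $g:V^0\to GL_n$ is a submersion onto a connected submanifold $H$ through the identity, and $\fh_q=g(q)^{-1}T_{g(q)}H$. As $g=1$ on $\hat\gamma$, the space $\fh_q$ is constant on a piece of $\hat\gamma$. By density it is constant on $V^0$, say $\fh_q=\fh$. Thus $H$ is an integral manifold of the left--invariant distribution defined by $\fh$, and $\fh$ is a Lie algebra.

Let $K$ be the smallest algebraic subgroup of $GL_n$ whose Lie algebra ${\mathfrak k}$ contains $\fh$. Then $H\subset K$. By a theorem of Chevalley \cite[Corollary 7.9]{Bor}, $[{\mathfrak k},{\mathfrak k}]=[\fh,\fh]$.

Near $q_0$, the algebraic map $V\to U\times(GL_n/K)$ has as its image an open piece of the graph of $p\mapsto{\bf X}(p)K$. So the Zariski closure of the whole image has the dimension of $U$, and is generically finite over $U$. By analytic continuation it contains the graph of $p\mapsto{\bf X}(p)gK$ for every $g\in\Pi$. Hence $\Pi\cap K$ has finite index in $\Pi$. Therefore $\fg\subset{\mathfrak k}$, and
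\[
[\fg,\fg]\subset[{\mathfrak k},{\mathfrak k}]\subset\fh\,.
\]

Given $L\in[\fg,\fg]$, there is thus a vector tangent to $V$ at $q_0$ on which $dg$ takes the value $L$. Let $e\in T_pU$ be its projection. If $R_{\bf c}$ vanishes on $\gamma$, the polynomial ${\bf l}X{\bf c}={\bf l}\,{\bf X}(p)g\,{\bf c}$ vanishes on $V$. Differentiating it along that vector gives $dR_{\bf c}(p)e+R_{L{\bf c}}(p)=0$. $\square$

\subsection{Monodromy of the actions}

We apply the lemma to the direct sum of the two systems (c), for $b_+$ and $b_-$, on a common Zariski open set $U\subset\C^2\setminus(\Delta_{b_+}\cup\Delta_{b_-})$. The space of solutions is $\cS_{b_+}\oplus\cS_{b_-}$, and ${\bf l}$ is chosen so as to send $N\oplus N'$ to the function $N+N'$.

For a linear form $\varphi$ on $H_+:=H_1(E_{b_+},\C)$, define the endomorphism
\[
L_\varphi(N\oplus N'):=\varphi(\delta)\,\Theta\oplus0\,,\qquad\mbox{where $\delta$ is the class of $N$.}
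\]

\begin{lemma}\label{mono}
Under \eqref{H}, every $L_\varphi$ belongs to $[\fg,\fg]$.
\end{lemma}

\proof We first find one non--zero $L_\varphi$ in $\fg$. At the point $p_0:=(-2b_+,0)$ we have
\[
P_{b_+}=(x-1)(x+1)^2\big(2b_+-k(x-1)\big)\,.
\]
By \eqref{H}, this polynomial has the double root $-1$ and two simple roots, while $P_{b_-}$ has only simple roots at $p_0$. Take a small disc $D$ around $x=-1$, and a small ball ${\mathcal B}$ around $p_0$, disjoint from $\Delta_{b_-}$. With $s=x+1$ and $f=F+2b_+$,
\[
P_{b_+}=-4(k+b_+)s^2+2fs-\Theta^2+O(s^3,fs^2)\,.
\]
So $\Delta_{b_+}\cap{\mathcal B}$ consists of two smooth branches, tangent to the lines $f=\pm2\sqrt{k+b_+}\,\Theta$. They are exchanged by $\Theta\mapsto-\Theta$.

The function $N_0:=\oint_{\partial D}\lambda_{b_+}$ is holomorphic in ${\mathcal B}$ and even in $\Theta$. Call $\delta_0\ne0$ its class. On either branch $y$ is holomorphic in $D$, and the residue at $x=-1$ gives $N_0=\pm\pi\Theta$. Since $N_0$ is even, the sign is $+$ on one branch and $-$ on the other.

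The vanishing cycle of a branch is a circle around the two colliding roots which leaves out the pole $x=-1$. The integral over it differs from $N_0$ by a residue and is zero on the branch, so it equals $N_0\mp\pi\Theta$. By the Picard--Lefschetz formula on the curve punctured at the poles, loops in ${\mathcal B}$ around the two branches act on $\cS_{b_+}$ by
\[
N\mapsto N+\langle\delta,\delta_0\rangle\,(N_0\mp\pi\Theta)\,.
\]
They act trivially on $\cS_{b_-}$. One loop followed by the inverse of the other therefore acts as $1+L_\varphi$, with $\varphi=\pm2\pi\langle\cdot,\delta_0\rangle\ne0$. The powers $1+nL_\varphi$ are Zariski dense in $1+\C L_\varphi$, so $L_\varphi\in\fg$.

Since $\Theta$ is single--valued, $gL_\varphi g^{-1}=L_{\varphi\circ g^{-1}}$ for $g\in\Pi$. By (b), the image of $\Pi$ in $SL(H_+)$ is Zariski dense. So $\{\varphi:L_\varphi\in\fg\}$, being a non--zero invariant subspace, is the whole dual of $H_+$. Finally, $\fg$ maps onto ${\mathfrak{sl}}(H_+)$, and $[L,L_\varphi]=-L_{\varphi\circ L}$ for $L\in\fg$. These brackets span all the $L_\varphi$. $\square$

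\subsection{Proof of Proposition~\ref{algebraic}}

Suppose that $\gamma$ is Zariski dense in $\C^2$. Then $\Theta$ is not constant on it, and we may assume that $\gamma\subset U$. Choose $p\in\gamma$, outside the discrete set of Lemma~\ref{AS}, at which $\Theta\ne0$ and $d\Theta|_\gamma\ne0$.

We claim that there is a function $R=c_+N_++c_-N_-+c_0\Theta+c_1$, with $c_+\ne0$, which vanishes on $\gamma$ and has $\partial_FR(p)=0$. In case (B) it is given. In case (A), let $R_\pm$ be the difference between $N_\pm$ and the affine function of $\Theta$ with which it agrees on $\gamma$, and take
\[
R=\partial_FN_-(p)\,R_+-\partial_FN_+(p)\,R_-\,.
\]
As $dR(p)$ annihilates both $\partial_F$ and the tangent to $\gamma$, it is zero.

The class $\delta_+$ of $N_+$ is not zero, because $\partial_FN_+\ne0$. Choose $\varphi$ with $\varphi(\delta_+)=1$. The operator $L_\varphi$ sends $(c_+N_++c_0\Theta+c_1)\oplus c_-N_-$ to $c_+\Theta\oplus0$. Lemmas~\ref{AS} and~\ref{mono} give $c_+\Theta(p)=0$, a contradiction. $\square$

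\section{Algebraic part}\label{alg}

We now suppose that a curve $\gamma$ satisfying (A) or (B) lies in an irreducible algebraic curve ${\mathcal C}\subset\C^2$, and derive a contradiction. In view of Proposition~\ref{algebraic}, this proves Proposition~\ref{core}.

\subsection{Set up}

Choose a branch of ${\mathcal C}$ at infinity, with local parameter $t\to0$. If $\Theta$ is not constant on ${\mathcal C}$, choose it so that $\Theta\to\infty$. There are two cases.

\medskip\noindent
(I) $F\to\infty$ and $\Theta/F\to0$. Put $z:=1/F$, $\rho:=\Theta^2/F^2$, $X:=x\sqrt z$ and $\Xi:=X^2-z$. Then
\begin{equation}\label{lI}
\lambda_b=i\sqrt F\ \frac{\sqrt{\Xi+\rho+\Xi\,(k\Xi-2b\sqrt z\,X)}}{\Xi}\,dX\,.
\end{equation}

\noindent
(II) $\Theta\to\infty$ and $u:=F/\Theta\to u_0\in\C$. Put $\zeta:=\Theta^{-1/2}$, $X:=x\zeta$ and $\Xi:=X^2-\zeta^2$. Then
\begin{equation}\label{lII}
\lambda_b=\frac{\sqrt{-k\Xi^2-u\Xi-1+2b\zeta X\Xi}}{\zeta\,\Xi}\,dX\,.
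\end{equation}

After replacing $t$ by $t^2$, the quartics in $X$ under the square roots depend holomorphically on $t$. At $t=0$ they reduce to the {\it limit quartic}, which is $X^2(1+kX^2)$ in case (I) and $-(kX^4+u_0X^2+1)$ in case (II). It does not depend on $b$ and has no triple root.

If the limit quartic has simple roots, fix two contours that form a homology basis of the limit curve and avoid $X=0,\infty$. Otherwise fix a single contour, the lift of a small circle around a double root. By a {\it fixed cycle} we mean a complex linear combination $\delta$ of these contours. The integrals
\[
N_b^\delta:=\oint_\delta\lambda_b
\]
are defined for all $(\sqrt z,\rho)$ near $(0,0)$, respectively all $(u,\zeta)$ near $(u_0,0)$, with $z\ne0$, respectively $\zeta\ne0$. They are single--valued in $t$.

\begin{lemma}\label{reduce}
There are fixed cycles $\delta_\pm$ for which one of the following holds along the branch:
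\begin{itemize}
\item[\rm(A$'$)] $\Theta\to\infty$, both $\delta_\pm$ are non--zero, and $N_{b_+}^{\delta_+}$ and $N_{b_-}^{\delta_-}$ are affine functions of $\Theta$;
\item[\rm(B$'$)] the $\delta_\pm$ are not both zero, $N_{b_+}^{\delta_+}+N_{b_-}^{\delta_-}$ is an affine function of $\Theta$, and its partial derivative in $F$ vanishes.
\end{itemize}
\end{lemma}

\proof Join $\gamma$ to the branch by a path in ${\mathcal C}$ that avoids a suitable finite set, and continue $N_\pm$ along it as germs of functions of two variables. The relations (A) or (B) persist. Call a germ {\it tame} if it has the form $N_b^\delta+c_0\Theta+c_1$, with $\delta$ a fixed cycle. Let $T$ denote continuation along a turn around $t=0$.

Let $N$ be one of $N_\pm$, and $b$ the corresponding parameter. We check that the continuation exists and that, at its end, either $N$ or $TN-N$ is tame with a non--zero cycle.

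Suppose first that ${\mathcal C}\not\subset\Delta_b$. Then the path can avoid $\Delta_b$, and $N\in\cS_b$ has a class $\delta\ne0$. If the limit quartic has simple roots, $N$ is tame by (a). Otherwise we apply (d). If $\langle\delta,\delta_0\rangle=0$, then $\delta$ is a multiple of $\delta_0$ and $N$ is tame. If not, $TN-N$ has class $n\langle\delta,\delta_0\rangle\delta_0\ne0$, and is tame.

Suppose now that ${\mathcal C}\subset\Delta_b$. By (e), the path can avoid triple roots. At its starting point a double root lies inside or outside the contour $\Gamma_\pm$. Each side contains exactly two roots, so on the Riemann sphere the contour can be deformed to a small circle around the double root. By (a), this changes $N$ by an affine function of $\Theta$. We continue $N$ by letting the circle follow the double root. In the variable $X$, this root tends to a double root of the limit quartic as $t\to0$. So $N$ is tame with a non--zero cycle, by (a) and the last sentence of (d).

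Tame germs are $T$--invariant. In case (A), replace each germ $N_\pm$ that is not tame by $TN_\pm-N_\pm$, which vanishes on the branch. This gives (A$'$). In case (B), keep $R$ if both germs are tame, and otherwise replace it by $TR-R$. This gives (B$'$). $\square$

\subsection{The branches of type (I)}

Here every fixed cycle is a multiple of a circle $|X|=r$. Write $S:=\Xi+\rho=X^2-\sigma$, where $\sigma:=z-\rho$. Then $N_b^\delta$ is a constant multiple of
\[
a_b:=\frac{\sqrt F}{2\pi i}\oint_{|X|=r}\frac{\sqrt{S+\Xi\,(k\Xi-2b\sqrt z\,X)}}{\Xi}\,dX\,,\qquad\sqrt S\approx X\,.
\]
For $r$ small, and then $z,\rho$ small, we expand the square root by the binomial series. The odd powers of $b$ integrate to zero, by the symmetry $X\mapsto-X$. The other terms are computed with
\[
\langle g\rangle_n:=\frac1{2\pi i}\oint g\,S^{-n-1/2}\,dX\,,\qquad \langle X^{2p}\rangle_n=\binom{p-1/2}{p-n}\sigma^{p-n}\,,
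\]
the last expression being $0$ for $p<n$. We obtain a convergent series
\begin{equation}\label{ab}
a_b=\sqrt F\ \sum_{j,l\ge0}(b^2z)^j\,k^l\,Q_{jl}(z,\rho)\,.
\end{equation}
Here $Q_{00}=1$. Every other $Q_{jl}$ is a numerical multiple of $\langle X^{2j}\Xi^{2j+2l-1}\rangle_{2j+l-1}$, hence a homogeneous polynomial of degree $j+l$. In particular,
\begin{align*}
Q_{01}&=\tfrac12\langle\Xi\rangle_0=-\tfrac14(z+\rho)\,,\\
Q_{10}&=-\tfrac12\langle X^2\Xi\rangle_1=\tfrac14(3\rho-z)\,,\\
Q_{11}&=\tfrac34\langle X^2\Xi^3\rangle_2=\tfrac34\big(\tfrac{35}8\sigma^2-\tfrac{15}2z\sigma+3z^2\big)=\tfrac3{32}(35\rho^2-10z\rho-z^2)\,.
\end{align*}
Therefore
\begin{equation}\label{D}
D:=a_{b_+}-a_{b_-}=(b_+^2-b_-^2)\,F^{-1/2}\,\Psi(z,\rho)\,,\qquad\Psi=Q_{10}+kQ_{11}+O_3(z,\rho)\,,
\end{equation}
with $\Psi$ holomorphic near the origin. On functions of $(z,\rho)$, the derivative $\partial_F$ acts as $-z(z\partial_z+2\rho\partial_\rho)$.

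By \eqref{ab}, $2\sqrt F\,\partial_Fa_b\to1$ along the branch. So (B$'$) forces $\delta_-=-\delta_+$. Thus, in both cases (A$'$) and (B$'$), $D$ is an affine function of $\Theta$ along the branch. But $D\to0$, while $\Theta$ is constant or tends to infinity. Hence $D=0$ along the branch, that is, $\Psi=0$. The implicit function theorem gives
\begin{equation}\label{rho}
\rho=\frac z3+\frac{k}{18}z^2+O(z^3)\,.
\end{equation}

In case (B$'$) we also have $\partial_FD=0$. However, by \eqref{D} and \eqref{rho},
\[
-\frac{F^{3/2}\,\partial_FD}{b_+^2-b_-^2}=\tfrac12\Psi+z\partial_z\Psi+2\rho\,\partial_\rho\Psi=\frac z4+O(z^2)\,,
\]
which is not zero for small $z$.

In case (A$'$) we have $a_{b_+}=c_0\Theta+c_1$. Equation \eqref{rho} reads $3\Theta^2=F+k/6+O(z)$. By \eqref{ab},
\[
a_{b_+}^2=F\Big(1-\frac k2(z+\rho)+O(z^2)\Big)=F-\frac{2k}3+O(z)\,.
\]
Hence $(c_0\Theta+c_1)^2=3\Theta^2-\frac56k+o(1)$ as $\Theta\to\infty$. This gives in turn $c_0^2=3$, $c_1=0$ and $k=0$, contrary to \eqref{H}. So the branch is not of type (I).

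\begin{remark}\label{saddle}\rm
The same expansion shows that $h$ is not quasi--convex. Take real values with $F$ large, $0<\Theta\le\sqrt F/2$ and $0<k<b_+^2/(2F)$. They define a regular torus. By the residue theorem,
\[
G:=I_-+\Theta=a_{b_-}\,,\qquad I_+=b_+/\sqrt k-a_{b_+}\,.
\]
By \eqref{D}, the level surface of $h$ is then the graph
\[
I_++G=\frac{b_+}{\sqrt k}-\frac{b_+^2-b_-^2}4\,\big(3\Theta^2G^{-5}-G^{-3}\big)+O(G^{-5})\,.
\]
The remainder is uniform in $k$ and may be differentiated. The Hessian determinant of $3\Theta^2G^{-5}-G^{-3}$ is $-72\,G^{-12}(G^2+5\Theta^2)$, so the surface is a saddle.
\end{remark}

\subsection{The branches of type (II)}

Let $Y_0^2:=-k\Xi^2-u\Xi-1$. Expanding \eqref{lII} in $b\zeta$,
\[
\lambda_b=\frac{Y_0\,dX}{\zeta\,\Xi}+b\,\frac{X\,dX}{Y_0}-\frac{b^2\zeta}2\,\frac{X^2\,\Xi\,dX}{Y_0^3}+O(\zeta^2)\,.
\]
The first term does not depend on $b$. In the second, $X\,dX/Y_0=d\Xi/(2Y_0)$ is a form on a conic. Its periods are integer multiples of $\pi/\sqrt k$, so they do not depend on $u$ or $\zeta$. For a fixed cycle $\delta$, put
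\[
Y^2:=-(kX^4+uX^2+1)\,,\qquad\phi_\delta(u):=\oint_\delta\frac{Y\,dX}{X^2}\,,\qquad\psi_\delta(u):=\oint_\delta\frac{X^4\,dX}{Y^3}\,.
\]
We have obtained
\begin{align}
N_b^\delta&=\zeta^{-1}\big(\phi_\delta(u)+O(\zeta)\big)\,,\label{N1}\\
N_{b_+}^\delta-N_{b_-}^\delta&={\rm const}-\tfrac12(b_+^2-b_-^2)\,\zeta\,\big(\psi_\delta(u)+O(\zeta)\big)\,.\label{N2}
\end{align}
The remainders are holomorphic in $(u,\zeta)$ near $(u_0,0)$, and $\partial_F=\zeta^2\partial_u$.

\begin{lemma}\label{pairs}
If $\delta\ne0$ is a fixed cycle, none of the three pairs $(\phi_\delta,\phi_\delta')$, $(\phi_\delta,\psi_\delta)$, $(\psi_\delta,\psi_\delta')$ equals $(0,0)$ at $u_0$.
\end{lemma}

\proof Drop the index $\delta$, and put $\mu_j:=\oint X^{2j}Y^{-3}dX$. The identities $\oint d(X^n/Y)=0$, for $n=-1,1,3$, read
\[
3k\mu_1+2u\mu_0+\mu_{-1}=0\,,\qquad k\mu_2=\mu_0\,,\qquad k\mu_3+2u\mu_2+3\mu_1=0\,.
\]
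Hence
\begin{align*}
\phi&=k^2\mu_3+2ku\mu_2+(u^2+2k)\mu_1+2u\mu_0+\mu_{-1}=(u^2-4k)\mu_1\,,\\
\phi'&=-\tfrac12\oint dX/Y=\tfrac12(k\mu_2+u\mu_1+\mu_0)=k\mu_2+\tfrac12u\mu_1\,,
\end{align*}
while $\phi''=-\mu_1/4$ and $\psi=\mu_2$. It follows that
\begin{equation}\label{ode}
4(u^2-4k)\phi''+\phi=0\,,\qquad 4(u^2-4k)\phi'''+8u\phi''+\phi'=0\,,\qquad k\psi=\phi'+2u\phi''\,,
\end{equation}
the second equation being the derivative of the first. All values below are taken at $u_0$.

Let $u_0^2=4k$. Then $\phi'$ is a non--zero multiple of the residue of $dX/Y$ at a double root, so $\phi'\ne0$. By \eqref{ode}, $k\psi=\frac34\phi'\ne0$. This settles all three pairs.

Let $u_0^2\ne4k$. If $\phi=\phi'=0$, then \eqref{ode} gives $\phi\equiv0$, and so $\oint_\delta dX/Y\equiv0$. This is impossible, because the modulus of the curve varies with $u$. If $\phi=0$, then $\phi''=0$, and so $k\psi=\phi'\ne0$. Finally, if $\psi=0$, then $\phi'=-2u_0\phi''$, and \eqref{ode} gives
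\[
k\psi'=3\phi''+2u_0\phi'''=-\frac{12k\,\phi''}{u_0^2-4k}\,.
\]
So $\psi=\psi'=0$ would imply $\phi''=0$, hence $\phi=\phi'=0$, which has been excluded. $\square$

\medskip
We shall use two observations. An affine function of $\Theta=\zeta^{-2}$ which is $O(\zeta^{-1})$ is constant. So, if the left hand side of \eqref{N1} or \eqref{N2} is affine in $\Theta$ along the branch, then $\phi_\delta(u_0)=0$ or $\psi_\delta(u_0)=0$, respectively.

In case (A$'$) we get $\phi_{\delta_+}(u_0)=\phi_{\delta_-}(u_0)=0$. By Lemma~\ref{pairs}, the linear map $\delta\mapsto(\phi_\delta(u_0),\phi_\delta'(u_0))$ is injective. So $\delta_+$ and $\delta_-$ are proportional, and after rescaling they are equal to one cycle $\delta\ne0$. Then \eqref{N2} gives $\psi_\delta(u_0)=0$. Together with $\phi_\delta(u_0)=0$, this contradicts the lemma.

In case (B$'$), the expansion \eqref{N1} and its derivative in $F$ show in the same way that $\phi_{\delta_++\delta_-}$ and its derivative vanish at $u_0$. So $\delta_+=-\delta_-=:\delta\ne0$. Then \eqref{N2} and its derivative in $F$ give $\psi_\delta(u_0)=\psi_\delta'(u_0)=0$, again contradicting the lemma.

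So the branch is not of type (II) either, and Proposition~\ref{core} is proved. $\square$

\section{Quantitative part}\label{quant}

By Corollary~\ref{iso}, each map \eqref{cF} has a finite multiplicity $s(I_0,\Lambda)$ at $0$. This is the number of solutions near $0$ of $\cF(w)=w'$, for a generic small $w'$.

\subsection{From multiplicities to steepness}

The next lemma is a quantitative form of the criterion of \cite{Il,Nie}.

\begin{lemma}\label{mult}
Suppose that $s(I_0,\Lambda)\le s_j$ for $j=1,2$ and every $j$--dimensional $\Lambda\perp\omega(I_0)$. Then $h$ is steep near $I_0$, with indices $(s_1,s_2)$.
\end{lemma}

\proof By compactness, it suffices to prove \eqref{steep} for $(I,\Lambda)$ near a given pair $(I_0,\Lambda_0)$, with $\Lambda_0\perp\omega(I_0)$. Put $s:=s(I_0,\Lambda_0)$. Let $\tau=(I,e_1,\dots,e_j)$ consist of $I$ and an orthonormal basis of $\Lambda$, and let $\tau_0$ correspond to $(I_0,\Lambda_0)$. Define
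\[
\cF_\tau(w):=\Big(e_i\cdot\omega\big(I+{\textstyle\sum_l}w_le_l\big)\Big)_{1\le i\le j}\,.
\]
This is holomorphic in $(w,\tau)$, and the map $(w,\tau)\mapsto(\cF_\tau(w),\tau)$ is a branched covering of degree $s$ near $(0,\tau_0)$.

Let ${\mathcal P}_i(\,\cdot\,;w',\tau)$ be the monic polynomial of degree $s$ whose roots are the $i$--th coordinates of the solutions of $\cF_\tau(w)=w'$. Its coefficients are holomorphic in $(w',\tau)$. Since ${\mathcal P}_i(w_i;\cF_\tau(w),\tau)=0$, we have
\[
|{\mathcal P}_i(w_i;0,\tau)|\le C_1\|\cF_\tau(w)\|
\]
near $(0,\tau_0)$. So each $w_i$ is within $(C_1\|\cF_\tau(w)\|)^{1/s}$ of a root of ${\mathcal P}_i(\,\cdot\,;0,\tau)$. Therefore $w$ is within twice that distance of a set of at most $s^2$ points, which depends only on $\tau$.

Given a small $\xi$, choose $\eta\in[0,\xi]$ at distance at least $\xi/(2s^2+2)$ from the norms of all these points. On the sphere $\|w\|=\eta$ we then have
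\[
C_1\|\cF_\tau(w)\|\ge\Big(\frac{\xi}{4s^2+4}\Big)^s\,.
\]
As $s\le s_j$, this gives \eqref{steep}. $\square$

\subsection{Proof of Theorem~\ref{main}}

We use two facts from o--minimal geometry. First, integrals over segments of bounded semialgebraic functions are definable, as functions of the parameters, in the o--minimal structure $\R_{\rm an,exp}$ \cite{CLR}. Second, in a definable family of sets the number of connected components is bounded \cite{DrM}.

\medskip\noindent
(i) Take as parameters the numbers $M,m,v_0$, the values of $(J,F,\Theta)$ on a regular torus, the vertices of the rectangles $\Gamma_\pm$, the signs of $y$, a small radius $r$, and an orthonormal basis of $\Lambda$. Let $(J,F,\Theta)$ vary in the complex polydisc of radius $r$ around the given values. The integrands in \eqref{actions} are semialgebraic in all variables and parameters. So the maps $(J,F,\Theta)\mapsto(I_+,I_-,\Theta)$ form a single definable family.

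The condition that such a map be biholomorphic onto its image is definable, and it holds for small $r$. Inverses and derivatives of definable maps are definable. Hence all the germs \eqref{cF}, for all masses and all regular tori, are germs of members of a single definable family. The number of isolated solutions of $\cF(w)=w'$ is therefore bounded by an absolute constant, and so is $s(I_0,\Lambda)$. Lemma~\ref{mult} gives (i).

\medskip\noindent
(ii) The regular tori with $\Theta>0$ form a semialgebraic family, parametrized by $(J,F,\Theta)$ and the end--points of the two intervals. The direction of $\omega$ is a definable function of the torus and of $M,m,v_0$. On each energy level its fibers are discrete, by Corollary~\ref{iso}. So their cardinality is bounded by an absolute constant. We take for $\nu$ the larger of the two constants.

\medskip\noindent
(iii) Write $\Sigma$ locally as the graph of a function $g$ of two of the actions. Call a torus {\it exceptional} if, at the corresponding point, either $\det d^2g$ or the resultant of the binary forms $d^2g$ and $d^3g$ vanishes. These conditions say that the curvature of $\Sigma$ vanishes, or that a complex line meets $\Sigma$ there with multiplicity at least four. So they do not depend on the chart.

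The determinant is not identically zero, since the Gauss map has discrete fibers. Suppose that the resultant is identically zero. Then, on an open set where $\det d^2g\ne0$, there is a holomorphic vector field $e\ne0$ with
\[
d^2g(e,e)=0\,,\qquad d^3g(e,e,e)=0\,.
\]
We now use Monge's classical argument. Differentiating the first identity along $e$ gives $d^2g(D_ee,e)=0$. In two dimensions, the orthogonal complement of the isotropic vector $e$ is $\C e$, so $D_ee$ is parallel to $e$. The integral curves of $e$ are thus straight, and $g$ is affine along them. Then $\Sigma$ contains a segment, contrary to Corollary~\ref{iso}.

The exceptional tori therefore form a nowhere dense analytic subset. At any other torus, the Hessian of $h$ is non--degenerate on the tangent plane, which thus has $s=1$. Along every tangent line, $h-h(I_0)$ vanishes to order at most three, so that $s\le2$. Lemma~\ref{mult} gives the indices $(2,1)$. $\square$

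\begin{remark}\label{vinti}\rm
Vinti's potential for an oblate planet \cite{Vin} is obtained from \eqref{J} by taking $v_0$ purely imaginary, and $M$, $m$ equal or, more generally, complex conjugate, with $M+m>0$. At negative energy, $k<0$, $b_+\ne0$ is purely imaginary and $b_-$ is real. So \eqref{H} holds. Consider a regular torus that avoids the focal disc, on which the two oblate spheroidal coordinates oscillate between simple roots. Its actions are again given by \eqref{actions}, up to constant factors, with $\Gamma_+$ surrounding a segment of the imaginary axis. Proposition~\ref{core} and the arguments of this section apply unchanged. Hence Vinti's Hamiltonian is steep near every such torus, including those at the critical inclination.
\end{remark}

\end{document}
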